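\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\items}{\mathcal{M}}
\newcommand{\WMMS}{\mathsf{WMMS}}

\title{A Short Proof of the Tight $1/n$ Bound for Asymmetric Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the division of indivisible goods among $n$ agents with unequal entitlements. For additive valuations, Farhadi et al.\ proved that every agent can be given $1/n$ of her weighted maxmin share, and that no larger fraction can be promised. We give a short, self-contained proof of this theorem. The allocation is found by filling bags along an arbitrary line of items and settling ties in favor of the larger entitlement. Its analysis is a pigeonhole argument that never ranks the items or compares one item with another.

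The same proof covers all monotone subadditive valuations, whereas the earlier proofs we know of stop at XOS valuations. We also recover the guarantee of the original round-robin algorithm in a few lines, and we show that our allocation can be computed in polynomial time.
\end{abstract}

\section{Introduction}

This paper concerns how much fairness can be promised when goods cannot be split and the agents have different claims to them. The mathematical study of fair division goes back to Steinhaus~\cite{steinhaus}, who showed that a cake can be cut so that each of $n$ agents gets $1/n$ of her value for the whole. Dubins and Spanier~\cite{dubins} described a moving-knife procedure for this task. No such promise is possible for indivisible goods, and Budish~\cite{budish} proposed the \emph{maxmin share} as a substitute. Procaccia and Wang~\cite{pw} showed that, with additive valuations and equal entitlements, the agents cannot always receive their full maxmin shares but can always receive two thirds of them.

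Farhadi et al.~\cite{farhadi} extended this benchmark to unequal entitlements by defining the \emph{weighted maxmin share} ($\WMMS$). Their main theorem says that, for additive valuations, the best fraction of it that can be guaranteed is exactly $1/n$. Moreover, this fraction is achieved by round robin when larger entitlements pick first. Their analysis sorts the items by value for the $i$-th agent and shows that her share survives the loss of her $i-1$ best items. It then compares her picks with every $n$-th item of the sorted list and bounds the resulting sum. Chakraborty, Segal-Halevi, and Suksompong~\cite{css} record that the guarantee follows from an ordered form of envy-freeness up to one item, which round robin satisfies. Chen, Li, Luo, and Zhang~\cite{chen} extend it to XOS valuations. In their proof, each agent selects an untouched bundle of her optimal partition and an additive function supporting it, and then runs round robin inside that bundle. All of these arguments rest on an item-by-item analysis of a picking order.

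Our existence proof does without such an analysis. We put the items into a bag one at a time until someone is content with the bag. If several agents are, the largest entitlement wins. An agent who is never served has then turned down everything except one item for each agent ahead of her, and her share survives the loss of that many items. This is the whole argument. It uses only monotonicity and subadditivity, and it gives every agent an interval of the line. We have not found the subadditive case of the theorem in the literature.

Several ingredients come from earlier work. The pigeonhole step (Lemma~\ref{lem:pigeon}) is the idea behind the first half of the proof in~\cite{farhadi}, and it also appears in~\cite{chen}. Our counterexample is that of~\cite{farhadi}, with values chosen so that no share has to be computed exactly. Bag filling is the standard discrete moving knife (see, e.g., \cite{bouveret,farhadi}), and it is combined with a priority order on equally entitled agents in~\cite{akrami}. The closest use of it that we know is by Bei, Igarashi, Lu, and Suksompong~\cite{bei}. For additive valuations and equal entitlements, they give each agent an interval worth at least $1/n$ of what remains after $n-1$ items are discarded. What we add is that breaking ties by entitlement lowers this $n-1$ to $i-1$ for the $i$-th agent, which is the loss that a weighted share can absorb.

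Section~\ref{sec:tight} proves the tight bound. Section~\ref{sec:compute} treats the algorithmic part of the theorem. There we prove the guarantee for round robin itself, by a condensed form of the known argument for which we claim no new idea. We also show how to run bag filling in polynomial time.

\subsection{Our Model}

There are $n$ agents $a_1,\dots,a_n$ and a set $\items$ of $m$ items. Agent $a_i$ has an entitlement $e_i>0$, and the entitlements sum to $1$. We number the agents so that
\[
e_1\ge e_2\ge\dots\ge e_n .
\]
Agent $a_i$ also has a valuation $V_i$ on the subsets of $\items$. It is always monotone and satisfies $V_i(\emptyset)=0$. It is \emph{additive} if $V_i(S)=\sum_{b\in S}V_i(\{b\})$ for all $S$, and \emph{subadditive} if $V_i(S\cup T)\le V_i(S)+V_i(T)$ for all $S$ and $T$. Additive valuations, which are the setting of~\cite{farhadi}, are subadditive. So are XOS valuations, which are maxima of additive ones.

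The weighted maxmin share of $a_i$ is
\[
\WMMS_i=\max_{\langle B_1,\dots,B_n\rangle}\ \min_{1\le j\le n}\ V_i(B_j)\,\frac{e_i}{e_j},
\]
where the maximum runs over the partitions of $\items$ into $n$ possibly empty bundles. An allocation $\langle A_1,\dots,A_n\rangle$ is \emph{$\alpha$-$\WMMS$} if $V_i(A_i)\ge\alpha\,\WMMS_i$ for every $i$.

\begin{example}\label{ex}
Two additive agents with entitlements $4/5$ and $1/5$ both value $b_1$ at $4$ and $b_2$ at $1$. The partition $\langle\{b_1\},\{b_2\}\rangle$ is optimal for both, so $\WMMS_1=4$ and $\WMMS_2=1$. Either agent would be content with $b_1$. But if $a_2$ takes it, then $a_1$ gets at most a quarter of her share. So it matters how ties are settled.
\end{example}

\section{A Tight $1/n$ Bound via Bag Filling}\label{sec:tight}

We first rule out every fraction above $1/n$ and then show how to achieve $1/n$.

\begin{theorem}\label{thm:hard}
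For every $n$ and every $\alpha>1/n$, some instance with $n$ additive agents has no $\alpha$-$\WMMS$ allocation.
\end{theorem}

\begin{proof}
Choose $\epsilon\in(0,1)$ with $1+(n-1)\epsilon<\alpha n$, and let the entitlements be proportional to $(n,\epsilon,\dots,\epsilon)$. There are $n$ gems, each worth $1$ to everyone, and $n-1$ pebbles, each worth $\epsilon$ to $a_1$ and $0$ to the others.

The partition with one gem per bundle shows that all shares are positive. The partition with all gems in $B_1$ and one pebble in each other bundle shows that $\WMMS_1\ge n$. In an $\alpha$-$\WMMS$ allocation, each of $a_2,\dots,a_n$ would need a gem. This leaves $a_1$ at most $1+(n-1)\epsilon<\alpha\,\WMMS_1$.
\end{proof}

For the positive result, we need only one fact about the shares.

\begin{lemma}\label{lem:pigeon}
If $H\subseteq\items$ has fewer than $i$ items, then $V_i(\items\setminus H)\ge\WMMS_i$.
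\end{lemma}

\begin{proof}
In any partition, some $B_j$ with $j\le i$ is disjoint from $H$. Since $e_i\le e_j$, this bundle satisfies $V_i(B_j)\,e_i/e_j\le V_i(\items\setminus H)$.
\end{proof}

Line up the items in any order, and give each agent $a_i$ a threshold $t_i$. She \emph{accepts} a set $S$ if $V_i(S)\ge t_i$ and \emph{rejects} it otherwise. Prefixes and intervals of the line may be empty.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Bag filling with ties settled by entitlement}\label{alg}
\While{some unserved agent accepts a prefix of the remaining items}{
  Let the \emph{bag} be the shortest such prefix.\;
  Serve it to the unserved agent of smallest index who accepts it.\;
}
\end{algorithm}

If everyone is served, we add the leftover items to the last bag. This hurts nobody, and all bundles remain intervals.

\begin{theorem}\label{thm:bag}
Let the valuations be subadditive. Whatever the thresholds, an agent $a_i$ left unserved by Algorithm~\ref{alg} rejects some interval worth at least $\WMMS_i/n$ to her. Hence, with $t_i=\WMMS_i/n$ for all $i$, everyone is served and the allocation is $1/n$-$\WMMS$.
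\end{theorem}

\begin{proof}
Let $H$ consist of the last item of each nonempty bag served to one of $a_1,\dots,a_{i-1}$. The unserved agent $a_i$ rejects
\begin{itemize}
\item each of those bags without its last item, because the bag was a shortest accepted prefix;
\item each bag served to one of $a_{i+1},\dots,a_n$, because she had priority for it;
\item the set of leftover items, because the algorithm stopped.
\end{itemize}
These are at most $n$ intervals. Their union is $\items\setminus H$, which is worth at least $\WMMS_i$ to her by Lemma~\ref{lem:pigeon}. By subadditivity, one of them is worth at least $\WMMS_i/n$.
\end{proof}

Theorems~\ref{thm:hard} and~\ref{thm:bag} together show that the best guarantee is exactly $1/n$.

\section{Allocation without Knowing the Shares}\label{sec:compute}

The thresholds used above depend on the shares, which are hard to compute. The algorithm of~\cite{farhadi} does not need them. In it, the agents take turns in the order $a_1,\dots,a_n,a_1,\dots$, and each takes a remaining item that she values most, until none is left. Its guarantee also follows from Lemma~\ref{lem:pigeon}.

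\begin{theorem}\label{thm:rr}
For additive valuations, this round-robin algorithm returns a $1/n$-$\WMMS$ allocation.
\end{theorem}

\begin{proof}
Fix $i$, and let $H$ be the set of items taken in the first $i-1$ turns. Cut the later turns into consecutive blocks of $n$, the last possibly shorter. Each block opens with a pick by $a_i$, which is her best item in that block. So $nV_i(A_i)\ge V_i(\items\setminus H)\ge\WMMS_i$.
\end{proof}

Bag filling can also do without the shares. We use the familiar device of lowering the guess of an agent who fails, as in~\cite{ghodsi,chen}.

\begin{theorem}\label{thm:poly}
For subadditive valuations, a $1/n$-$\WMMS$ allocation into intervals can be found in polynomial time with $O(nm^2)$ value queries.
\end{theorem}

\begin{proof}
Query every agent's value for every interval. Set $t_i=V_i(\items)$ for all $i$, so that $t_i\ge\WMMS_i$ by Lemma~\ref{lem:pigeon}, and run Algorithm~\ref{alg}. If some $a_i$ is left unserved, lower $t_i$ to her largest value for an interval she rejects, and start again. By Theorem~\ref{thm:bag}, such an interval exists and the inequality $t_i\ge\WMMS_i/n$ is preserved. Each threshold decreases strictly through the values of intervals, so there are at most $nm(m+1)/2$ restarts. In the last run, every $a_i$ receives value at least $t_i\ge\WMMS_i/n$.
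\end{proof}

\section{Discussion}

Theorems~\ref{thm:hard}, \ref{thm:bag}, and~\ref{thm:rr} contain the main theorem of~\cite{farhadi} in full, including its statement about round robin. The bag-filling proof shows where each part of the bound comes from. The entitlements matter only through their order, which lets the $i$-th agent lose $i-1$ items, and the factor $n$ counts the intervals covering the rest. Additivity plays no role. Consequently, $1/n$ is the exact guarantee for every class of valuations between additive and subadditive, even if the bundles must be intervals of a prescribed line.

Farhadi et al.\ also give a $1/2$ guarantee for additive agents who value no single item above their share. We have not addressed that result, and it would be interesting to know whether it has a comparably short proof by bag filling.

\end{document}
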